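# Stationary hypersurfaces of free waves and the Agranovsky–Quinto conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranovsky and Quinto conjectured in 1996 that the set of centres at which all spherical means of a nonzero compactly supported function vanish is a cone, up to a set of codimension two. This would identify the detector surfaces on which photoacoustic tomography is not unique. We prove the conjecture in every dimension for nonsingular hypersurfaces, for centrally symmetric hypersurfaces, and for all functions whose support has a centrally symmetric convex hull. In $\mathbb R^3$ we prove it for all ruled surfaces, and hence for all functions with convex support or with a connected $C^2$ outer boundary. With no hypothesis on the function, every stationary algebraic hypersurface is contractible and passes through the circumcentre of the support. The conjecture in full generality remains open.

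## 1. The problem and the results

Dreier and Haltmeier [DH] recover the initial pressure $f$ of a wave from finite-time measurements on spheres and ellipsoids. Behind such formulas lies a more basic question: *which detector sets determine $f$ at all?*

Throughout, $n\ge2$ and $f\in C_c(\mathbb R^n)$ is real and nonzero. Let $\mathcal Mf(x,r)$ be its mean over the sphere with centre $x$ and radius $r$, and put
$$S[f]=\{x:\mathcal Mf(x,r)=0\text{ for all }r>0\}.$$
This is the set on which the wave with initial data $(f,0)$ vanishes at all times. Pressure data on a set $\Sigma$ fail to determine the source exactly when $\Sigma\subset S[f]$ for some $f$. Data up to time $T$ determine the means with $r<T$, as in [DH]. So the question is the same for finite-time data, once $T$ exceeds all distances between detectors and source.

**Conjecture** (Agranovsky–Quinto [AQ1]; see also [AK, KK]). There are a point $a$, a nonzero homogeneous harmonic polynomial $h$, and an algebraic set $V$ with $\dim V\le n-2$, such that $S[f]\subset(a+h^{-1}(0))\cup V$.

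### Previous results

- The set $S[f]$ is algebraic and lies in the zero set of a harmonic polynomial (Lin, Pinkus and Zobin; see [AQ1]).
- The conjecture holds for $n=2$ [AQ1].
- The cones that are non-uniqueness sets are exactly those contained in harmonic cones [AVZ].
- For $n\ge3$, Agranovsky and Quinto proved the conjecture for finitely supported distributions and for supports that are unions of disjoint balls ([AQ2]; see [Ag, §4]).
- Suppose that $\operatorname{supp}f$ contains the boundary of its convex hull, or has a connected $C^2$ outer boundary. Ambartsoumian and Kuchment [AK, §3] proved that the algebraic hypersurfaces in $S[f]$ are then ruled. They pointed out that the missing step is to show that the rulings are concurrent.
- In $\mathbb R^3$, Agranovsky [Ag] proved that an analytically ruled stationary surface, with closed base curves and no parallel rulings, is a union of cones. For an analytic strictly convex outer boundary he obtained at most three cones. In both cases he left open whether the vertices coincide.

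Here the *outer boundary* is the boundary of the unbounded component of $\mathbb R^n\setminus\operatorname{supp}f$.

### New results

Define the polynomials
$$Q_j(x)=\int|x-y|^{2j}f(y)\,dy,\qquad j\ge0.$$
Call a nonconstant real polynomial $P$ **stationary** if it divides every $Q_j$. Write $Z(P)$ for its real zero set, $d$ for its degree, and $P_j$ for its homogeneous parts. Let $P_f=\gcd_jQ_j$. By Lemma 1 below, $Z(P_f)$ is the hypersurface part of $S[f]$, and the conjecture holds for $f$ if $P_f$ is homogeneous about some point.

Let $K$ be the convex hull of $\operatorname{supp}f$. From now on $a$ denotes its **circumcentre**, the centre of the smallest ball containing $K$.

**Theorem A.** *Let $P$ be stationary.*

1. *$Z(P)$ contains $a$ and deformation retracts onto $a$.*
2. *If $\nabla P(a)\ne0$, then $\deg P=1$.*

**Corollary.** *Let $P$ be an irreducible real polynomial of degree at least two, and let $\Sigma$ be a nonempty open piece of the regular part of $Z(P)$. If $\Sigma\subset S[f]$, then $a$ is a singular point of $Z(P)$. In particular, if $Z(P)$ has no real singular point, spherical means centred on $\Sigma$ determine every function in $C_c(\mathbb R^n)$.*

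Thus hyperplanes are the only nonsingular irreducible algebraic hypersurfaces on which uniqueness fails.

**Theorem B.**

1. *If $P$ is stationary and $P_{d-1}=0$, then $P$ is homogeneous. In particular, this holds if $Z(P)=-Z(P)$.*
2. *If $K$ is centrally symmetric, the conjecture holds for $f$, with vertex $a$.*

Part 2 assumes no symmetry of $f$ itself and no regularity of its support.

**Theorem C.** *Let $n=3$. If $P$ is irreducible and stationary and $Z(P)$ contains infinitely many lines, then $P$ is homogeneous about $a$. Consequently the conjecture holds, with vertex $a$, whenever $\operatorname{supp}f$ contains $\partial K$ or has a connected $C^2$ outer boundary.*

In $\mathbb R^3$ this supplies the step missing in [AK] and settles the common-vertex conjectures of [Ag].

There are two new tools. The first is an orthogonality identity between different frequencies (§3). The second locates all complex zeros of $P$ on a line through a farthest point of the support (§4).

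## 2. Preliminaries

We use a standard fact of real algebraic geometry. An irreducible real polynomial that changes sign is irreducible over $\mathbb C$, has regular real zeros, and divides every polynomial vanishing on an open piece of its regular zero set. In particular, the Corollary follows from Theorem A.

The first lemma is known [AQ1, BC].

**Lemma 1.**

1. *$S[f]=Z(P_f)\cup V$ with $V$ algebraic and $\dim V\le n-2$. If $P_f$ is homogeneous about a point, the conjecture holds for $f$ with that vertex.*
2. *Let $P$ be stationary. Then $P$, its top part $P_d$, and its lowest homogeneous part at any real zero are squarefree. All their irreducible real factors change sign.*

*Proof.* By Weierstrass approximation, $S[f]$ is the common zero set of the $Q_j$. The polynomials $Q_j/P_f$ are coprime, so their common zero set $V$ has dimension at most $n-2$.

We have $\Delta Q_j=2j(2j+n-2)Q_{j-1}$. So the first nonzero $Q_j$ is a harmonic polynomial $H$ divisible by $P_f$. A homogeneous divisor of $H$ divides each homogeneous part of $H$, and these parts are harmonic. This proves 1.

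Each polynomial listed in 2 divides a nonzero harmonic polynomial. It therefore suffices to show that a nonzero harmonic $h$ cannot equal $pg$ with $p\ge0$ nonconstant. Passing to top parts, assume all three are homogeneous. Since $\deg g<\deg h$, we get $\int_{S^{n-1}}pg^2=\int_{S^{n-1}}hg=0$, which is absurd. ∎

For $z\in\mathbb C^n$ write $z^2=\sum z_i^2$. Suppose $P$ is stationary, $P(z)=0$, and $F$ is holomorphic in a disc containing $\{(z-y)^2:y\in K\}$. Expanding $F$ in a power series gives
$$\int F\big((z-y)^2\big)f(y)\,dy=0.\tag{1}$$
As $P$ is squarefree, such integrals are divisible by $P$ as holomorphic functions of $z$.

We also need the classical division estimate of Ehrenpreis and Malgrange.

**Lemma 2.** *Let $p$ be a polynomial of degree $d$ on $\mathbb C^N$, and let $g$ be holomorphic near the closed ball $\bar B(z,r)$. Then*
$$|g(z)|\le C_p\,r^{-d}\sup_{\bar B(z,r)}|pg|.$$

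*Proof.* Choose a unit vector $e$ with $p_d(e)\neq0$. By Jensen's formula, the mean of $\log|p|$ over the circle $z+re^{i\phi}e$ is at least $\log(|p_d(e)|r^d)$. The mean of $\log|g|$ is at least $\log|g(z)|$. Add these inequalities. ∎

In the rest of the paper $P$ is stationary of degree $d$.

## 3. Orthogonality across frequencies: proof of Theorem B(1)

Let $j$ be the even entire function with $j(|x|)=\int_{S^{n-1}}e^{ix\cdot\omega}d\omega$. For $\lambda>0$ put
$$\phi_\lambda(x)=\int j(\lambda|x-y|)f(y)\,dy=\int_{S^{n-1}}e^{i\lambda x\cdot\omega}\hat f(\lambda\omega)\,d\omega .$$
By (1), $\psi_\lambda=\phi_\lambda/P$ is entire. Lemma 2 with $r=1$ gives $|\psi_\lambda(z)|\le Ce^{\lambda|\operatorname{Im}z|}$. By the Paley–Wiener–Schwartz theorem, the spectrum of $\psi_\lambda$ (the support of its Fourier transform) lies in the ball $|\xi|\le\lambda$. The spectrum of $\phi_\lambda$ lies on the boundary of this ball.

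**Lemma 3.** *For real $x$, locally uniformly in $\lambda>0$,*
$$|\psi_\lambda(x)|\le C(1+|x|)^{-d-(n-1)/2}.$$

*Proof.* Only large $T=|x|$ needs attention. The Hankel decomposition gives $j(r)=\sum_\pm e^{\pm ir}h_\pm(r)$. The functions $h_\pm$ are holomorphic for $\operatorname{Re}r>0$, and are $O(|r|^{-(n-1)/2})$ for $|r|\ge1$, $|\arg r|\le\pi/4$.

For complex $z$ with $|z-x|\le T/10$ and for $y\in K\cup\{0\}$, we have $|(z-y)^2-T^2|<T^2/2$. With $r(z)=\sqrt{z^2}$, the difference $r(z-y)-r(z)$ is bounded independently of $T$. Hence the functions
$$g_\pm(z)=e^{\mp i\lambda r(z)}\int e^{\pm i\lambda r(z-y)}h_\pm\big(\lambda r(z-y)\big)f(y)\,dy$$
are holomorphic and $O(T^{-(n-1)/2})$ on this complex ball. By (1) they are divisible by $P$.

Lemma 2 with radius $T/10$ gives $(g_\pm/P)(x)=O(T^{-d-(n-1)/2})$. Finally, $\psi_\lambda(x)=\sum_\pm e^{\pm i\lambda T}(g_\pm/P)(x)$. ∎

Now rescale every frequency to one:
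$$\Phi_\lambda(x)=\phi_\lambda(x/\lambda),\qquad P^\lambda(x)=\lambda^dP(x/\lambda)=\sum_{i=0}^d\lambda^iP_{d-i}(x),\qquad \Psi_\lambda=\Phi_\lambda/P^\lambda .$$
We claim that for all $\lambda,\mu>0$ and every polynomial $q$ of degree at most $d-2$,
$$\int_{\mathbb R^n}q\,\Phi_\lambda\overline{\Psi_\mu}\,dx=0.\tag{2}$$

For $1\le s\le2$, Lemma 3 bounds $q(x)\Phi_\lambda(sx)\overline{\Psi_\mu(x)}$ by $C(1+|x|)^{-n-1}$. The spectrum of $q(x)\Phi_\lambda(sx)$ lies on $|\xi|=s$, and that of $\overline{\Psi_\mu}$ lies in $|\xi|\le1$. For $s>1$ the spectrum of the product therefore misses the origin, so its integral is zero. Letting $s\downarrow1$ proves (2).

Suppose $P_{d-1}=0$. Then $q=P^\lambda-P^\mu$ is real and has degree at most $d-2$. By (2),
$$\int(P^\lambda-P^\mu)^2\,\Psi_\lambda\overline{\Psi_\mu}=\int q\,\Phi_\lambda\overline{\Psi_\mu}-\int q\,\Psi_\lambda\overline{\Phi_\mu}=0 .$$
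Divide by $(\lambda-\mu)^2$ and let $\mu\to\lambda$. Lemma 3 justifies dominated convergence, and we obtain
$$\int(\partial_\lambda P^\lambda)^2\,|\Psi_\lambda|^2\,dx=0 .$$
Choose $\lambda$ with $\phi_\lambda\not\equiv0$. Then $\partial_\lambda P^\lambda=\sum_i i\lambda^{i-1}P_{d-i}$ vanishes identically, so $P=P_d$.

If $Z(P)=-Z(P)$, Lemma 1(2) gives $P(-x)=(-1)^dP(x)$, so $P_{d-1}=0$. ∎

## 4. The zeros on a farthest line

Define the farthest distance, the set of farthest directions, and a disc:
$$R(x)=\max_{y\in K}|x-y|,\qquad \Omega(x)=\Big\{\frac{y-x}{R(x)}:y\in K,\ |y-x|=R(x)\Big\},$$
$$D_x=\{t\in\mathbb C:|t-R(x)/2|\le R(x)/2\}.$$
Farthest points are extreme points of $K$, so they lie in $\operatorname{supp}f$. Every nonzero $t\in D_x$ satisfies $\operatorname{Re}(1/t)\ge1/R(x)$.

**Proposition 4.** *Let $x\in\mathbb R^n$ and $\omega\in\Omega(x)$. Either $t\mapsto P(x+t\omega)$ vanishes identically, or it has degree exactly $d$ and all its zeros lie in $D_x$.*

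The proof uses a Gaussian transform, as in analytic microlocal analysis. The new ingredient is identity (4), which applies to zeros of any multiplicity.

*Proof.* Move the origin to the farthest point $x+R(x)\omega$. Then
$$0\in\operatorname{supp}f,\qquad |y|^2\le2x\cdot y\quad\text{on }\operatorname{supp}f .$$
For $(\xi,\sigma)\in\mathbb C^{n+1}$ and a parameter $\tau\ge1$, put
$$A(\xi,\sigma)=\int e^{\tau(\sigma|y|^2-2(x+\xi)\cdot y)}f(y)\,dy,\qquad p(\xi,\sigma)=\sigma^dP\Big(\frac{x+\xi}{\sigma}\Big).$$
The polynomial $p$ is squarefree and is not divisible by $\sigma$. Completing the square and using (1) shows that $A$ vanishes where $p$ does. Hence $A=pB$ with $B$ entire.

We have $x/\sigma=x+t\omega$ with $t=R(x)(1-1/\sigma)$. This substitution maps $\{\operatorname{Re}\sigma\ge1\}\cup\{\infty\}$ onto $D_x$, and $p(0,0)=P_d(x)$. It therefore suffices to show that $p(0,\cdot)$, if not identically zero, has no zero with $\operatorname{Re}\sigma<1$.

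Suppose $\sigma_0$ is such a zero, of order $m\ge1$. Fix $\varepsilon>0$ such that $5\varepsilon\le1-\operatorname{Re}\sigma_0$ and the disc $|\sigma-\sigma_0|\le\varepsilon$ contains no other zero.

*Step 1: bounds.* For $\sigma$ in this disc and $y\in\operatorname{supp}f$,
$$\operatorname{Re}\big(\sigma|y|^2-2(x+\xi)\cdot y\big)\le-4\varepsilon|y|^2+2|\xi||y|\le|\xi|^2/4\varepsilon .$$
Moving $(\xi,\sigma)$ by at most $1/\tau$ changes the exponent in $A$ by $O(1)$. So Lemma 2 with $r=1/\tau$ gives
$$|A(\xi,\sigma)|+|B(\xi,\sigma)|\le C\tau^de^{\tau|\xi|^2/4\varepsilon}.\tag{3}$$

*Step 2: an orthogonality identity.* Let $d\gamma=(\tau/\pi\varepsilon)^{n/2}e^{-\tau|\theta|^2/\varepsilon}d\theta$ on $\mathbb R^n$. For $|w|\le1$ set
$$A^w(\theta)=A(w\theta,\sigma_0-\varepsilon w^2)=\sum_{N\ge0}w^NA_N(\theta).$$
Define $B^w$, $B_N$ and $p^w$ in the same way. By (3), the maps $w\mapsto A^w,B^w\in L^2(\gamma)$ are continuous on the closed disc and holomorphic inside. The coefficients $A_N,B_N$ are polynomials of degree at most $N$.

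For any polynomial $r$, completing the square gives
$$\int r(\theta)\,e^{-2\tau w\theta\cdot y-\tau\varepsilon w^2|y|^2}d\gamma(\theta)=\int r(\theta-\varepsilon wy)\,d\gamma(\theta).$$
Thus $\int rA^w\,d\gamma$ is a polynomial in $w$ of degree at most $\deg r$. In other words, $A_N$ is orthogonal to all polynomials of degree less than $N$.

It follows that $M=\int|A^w|^2d\gamma$ is the same for all $|w|=1$. Moreover, by Parseval's identity,
$$\int_{|w|=1}\int w^{2m}B^w\,\overline{A^w}\,d\gamma\,\frac{|dw|}{2\pi}=\sum_N\langle B_N,A_{N+2m}\rangle_{L^2(\gamma)}=0.\tag{4}$$

*Step 3: $M$ is exponentially small.* The function $\kappa(w)=w^{2m}/p^w(0)$ is holomorphic and zero-free on the closed unit disc. Its mean over the circle is $\kappa(0)\ne0$. Choose $\delta>0$, independent of $\tau$, such that
$$\big|w^{2m}/p^w(\theta)-\kappa(w)\big|\le|\kappa(0)|/2\qquad(|\theta|\le\delta,\ |w|=1).$$
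For $|\theta|\le\delta$ the integrand in (4) is $w^{2m}|A^w|^2/p^w$. By (3), the region $|\theta|>\delta$ contributes $O(e^{-c\tau})$ both to (4) and to $M$, for some $c>0$. Therefore
$$|\kappa(0)|\,M\le\tfrac12|\kappa(0)|\,M+O(e^{-c\tau}),$$
and so $M=O(e^{-c\tau})$.

*Step 4: contradiction.* For $|s-\varepsilon|\le\varepsilon/2$, a Gaussian integral gives
$$A(\xi,\sigma_0-\varepsilon+s)=\Big(\frac{\tau}{\pi s}\Big)^{n/2}\int e^{-\tau(\theta-\xi)^2/s}A^1(\theta)\,d\theta .$$
Here $2\operatorname{Re}(1/s)\ge4/(3\varepsilon)>1/\varepsilon$. Differentiate at $\xi=0$ and apply Cauchy–Schwarz in $L^2(\gamma)$. For every multi-index $\alpha$ we find that
$$F_\alpha(\sigma)=\int y^\alpha e^{\tau(\sigma|y|^2-2x\cdot y)}f(y)\,dy$$
is $O_\alpha(M^{1/2})$ on the disc $|\sigma-\sigma_0|\le\varepsilon/2$. Also, $F_\alpha$ is bounded on $\operatorname{Re}\sigma\le1$, uniformly in $\tau$. The two-constants theorem gives $F_\alpha(0)=O_\alpha(e^{-c'\tau})$, with $c'>0$ independent of $\alpha$.

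As a function of $\tau$, $F_\alpha(0)$ is the Laplace transform of the image of the measure $y^\alpha f\,dy$ under $y\mapsto2x\cdot y$. By the Phragmén–Lindelöf and Paley–Wiener theorems, this compactly supported image measure vanishes on $(-\infty,c')$. Thus
$$\int y^\alpha\chi(2x\cdot y)f(y)\,dy=0$$
for all $\alpha$ and all $\chi\in C_c(-\infty,c')$. Hence $f=0$ on $\{2x\cdot y<c'\}$, contradicting $0\in\operatorname{supp}f$. ∎

## 5. The circumcentre: proof of Theorem A

### Part 1

The function $u=R^2/2$ is the sum of $|x|^2/2$ and a convex function. Its subdifferential is $\partial u(x)=-R(x)\operatorname{conv}\Omega(x)$, and its unique minimum is at $a$. In particular,
$$0\in\operatorname{conv}\Omega(a).\tag{5}$$

By the standard theory of convex gradient flows [Br], the inclusion $\dot x\in-\partial u(x)$ defines a continuous semiflow $G_t$ with locally Lipschitz trajectories. It satisfies $G_ta=a$ and $|G_tx-G_tx'|\le e^{-t}|x-x'|$.

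Suppose $P(x)\ne0$ and $\omega\in\Omega(x)$. Let $t_1,\dots,t_d$ be the zeros given by Proposition 4. Then
$$\frac{\omega\cdot\nabla P(x)}{P(x)}=-\sum_i\frac1{t_i}\le-\frac d{R(x)} .$$
So $\log|P|$ decreases along the flow at rate at least $d$, wherever $P\neq0$. Therefore
$$|P(G_tx)|\le e^{-dt}|P(x)| .$$
Taking $x=a$ gives $P(a)=0$. The flow also preserves $Z(P)$ and contracts it to $a$. ∎

### Two geometric lemmas

**Lemma 5.** *Let $\Sigma\subset Z(P)$ be a smooth immersed hypersurface and let $x\in\Sigma$.*

1. *$\Omega(x)$ does not lie strictly on one side of $T_x\Sigma$. In particular, the affine tangent hyperplane at $x$ meets $K$.*
2. *Along every unit-speed geodesic $\gamma$ of $\Sigma$, the function $R(\gamma(s))^2-s^2$ is convex.*
3. *If $\omega\in\Omega(x)$ is tangent to $\Sigma$, then $x+\mathbb R\omega\subset Z(P)$.*

The last assertion of part 1 also appears in [AK].

*Proof.* 1. Suppose $\nu\cdot\omega>0$ on $\Omega(x)$, where $\nu$ is a unit normal. By compactness, $\nu\cdot\omega'\ge c>0$ for all $x'$ near $x$ and all $\omega'\in\Omega(x')$. Choose $x'\notin Z(P)$ close to $x$, on the side of $\Sigma$ to which $\nu$ points. The line $x'+t\omega'$ meets $\Sigma$ at a small negative $t$. This contradicts Proposition 4.

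2. By part 1, $\operatorname{conv}\Omega(x)$ contains a tangent vector $\bar\omega$. For every $z$,
$$R(z)^2\ge R(x)^2-2R(x)\,\bar\omega\cdot(z-x)+|z-x|^2 .$$
Take $x=\gamma(s_0)$ and $z=\gamma(s_0+s)$. Since $\gamma''(s_0)\perp\bar\omega$, the right side equals $R(x)^2+cs+s^2+O(|s|^3)$ for a constant $c$. So the continuous function $R(\gamma(s))^2-s^2$ has nonnegative lower second symmetric derivative everywhere. Such a function is convex.

3. Take the geodesic with $\gamma(0)=x$ and $\gamma'(0)=-\omega$. The last inequality, with $\bar\omega=\omega$, and convexity give $R(\gamma(s))\ge R(x)+s$ for small $s>0$. Since $R$ is $1$-Lipschitz, $|\gamma(s)-x|\ge s$. So this arc is a straight segment, and $P$ vanishes on its whole line. ∎

**Lemma 6.** *Let $\omega\in\Omega(x)$, $s>0$ and $x_s=x-s\omega$. Then $|\omega'-\omega|\le C|z-x_s|$ for all $z$ near $x_s$ and all $\omega'\in\Omega(z)$.*

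*Proof.* We have
$$R(x)-\omega\cdot(z-x)\le R(z)\le R(x)+|z-x|,$$
and the two bounds agree to first order at $x_s$. Subtracting the affine lower bound from $R$ gives a convex function lying between $0$ and $C|z-x_s|^2$. Its subgradients at $z$ are therefore $O(|z-x_s|)$, and $\omega-\omega'$ is one of them. ∎

### Part 2

Suppose $\nabla P(a)\neq0$ and $d\ge2$. Let $\Sigma$ be a small neighbourhood of $a$ in $Z(P)$. Put
$$\nu=\nabla P/|\nabla P|,\qquad g=\log|\nabla P|,\qquad \varrho=R|_\Sigma .$$
We will prove that
$$\nabla_\Sigma\varrho\cdot\nabla_\Sigma g\ge\frac{d-1}{R}\quad\text{almost everywhere on }\Sigma.\tag{6}$$

Granting (6), the Lipschitz function $\varrho$ decreases at a fixed positive rate along the local flow of the smooth field $-\nabla_\Sigma g$. This holds for almost every starting point by Fubini's theorem, and then for every starting point by continuity. Starting at $a$ contradicts the minimality of $R(a)$.

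To prove (6), let $x$ be a point of differentiability of $\varrho$, and write $R=R(x)$. Every element of $\Omega(x)$ has tangential part $\bar\omega=-\nabla_\Sigma\varrho(x)$.

*Case 1: $|\bar\omega|<1$.* By Lemma 5(1), $\Omega(x)$ consists of both vectors $\omega_\pm=\bar\omega\pm c\nu$, where $c=(1-|\bar\omega|^2)^{1/2}$. Each polynomial $P(x+t\omega_\pm)$ has a simple zero at $0$ and $d-1$ further zeros in $D_x$. The logarithmic derivative of $P(x+t\omega_\pm)/t$ at $0$ therefore satisfies
$$\pm\frac{\nabla^2P(\omega_\pm,\omega_\pm)}{2c|\nabla P|}\le-\frac{d-1}R .$$
The average of the two left sides is $\nabla^2P(\bar\omega,\nu)/|\nabla P|=\bar\omega\cdot\nabla g$. This gives (6).

*Case 2: $|\bar\omega|=1$.* Let $E$ be the set of such points, and put $\omega(x')=-\nabla_\Sigma\varrho(x')$ on $E$. By Lemma 5(3),
$$P(x'+t\omega(x'))=0\qquad(x'\in E,\ t\in\mathbb R).\tag{7}$$
In local coordinates $\varrho$ is semiconvex. By the theorems of Alexandrov and Lebesgue, we may assume that $x$ is a density point of $E$ at which $\nabla_\Sigma\varrho$ is differentiable, with symmetric Hessian $H$. Write $\omega=\omega(x)$ and
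$$d\omega(v)=-Hv+(\beta\cdot v)\nu\qquad(v\in T_x\Sigma),$$
where $\beta\in T_x\Sigma$. We record three facts.

- $H\omega=0$, because $|\omega(x')|=1$ on $E$.
- $\beta\cdot\omega=0$, because this is the normal curvature of a line lying in $\Sigma$.
- $H\ge1/R$ on $T_x\Sigma\cap\omega^\perp$, by Lemma 5(2).

Put $N(t)=\nabla P(x+t\omega)$ and $\mu(t)=N(t)\cdot\nu$. Differentiating (7) at the density point $x$ gives $N(t)\cdot\big(v-tHv+t(\beta\cdot v)\nu\big)=0$ for all tangent $v$. Hence
$$N(t)=\mu(t)\big[\nu-t(I-tH)^{-1}\beta\big].$$
By the three facts, the bracket is bounded at infinity and has poles only in $(0,R]$. Thus $\deg\mu=\deg N$, and every zero of $\mu$ either lies in $(0,R]$ or is a zero of the vector $N$.

Next fix a small $s>0$, so that $\mu(-s)\ne0$. Put $z_\epsilon=x-s\omega+\epsilon\nu$ and choose $\omega_\epsilon\in\Omega(z_\epsilon)$. By Lemma 6, $(\omega_\epsilon-\omega)/\epsilon$ converges to some $v$ along a sequence $\epsilon\to0$. Along it,
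$$\epsilon^{-1}P(z_\epsilon+t\omega_\epsilon)\longrightarrow N(t-s)\cdot(\nu+tv).$$
The limit is nonzero at $t=0$. By Proposition 4, the polynomials on the left have degree $d$ and zeros in $D_{z_\epsilon}$. Since these zeros stay bounded, the limit also has degree $d$, and its zeros lie in $D_{x-s\omega}$. It follows that $\deg N\ge d-1$. Letting $s\to0$ shows that every zero of $N$ lies in $D_x$.

Therefore $\mu$ has at least $d-1$ zeros, all in $D_x\setminus\{0\}$, and
$$\omega\cdot\nabla g=\frac{\mu'(0)}{\mu(0)}\le-\frac{d-1}R .$$
This proves (6) and Theorem A. ∎

## 6. Symmetric supports: proof of Theorem B(2)

Let $h_K$ be the support function of $K$. For a unit vector $\omega$, let $K_\omega=\{y\in K:y\cdot\omega=h_K(\omega)\}$ be the corresponding face. If $P_d(\omega)=0$ and $\nabla P_d(\omega)\neq0$, put
$$\Lambda_\omega(y)=\nabla P_d(\omega)\cdot y+P_{d-1}(\omega).$$
The hyperplane $\Lambda_\omega=0$ is tangent to $Z(P)$ at infinity.

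**Lemma 7.** *If $K_\omega$ is a point or a segment parallel to $\nabla P_d(\omega)$, then $\Lambda_\omega$ vanishes at its midpoint.*

*Proof.* Consider the line through $K_\omega$ with direction $\nabla P_d(\omega)$. Let $z$ be the zero of $\Lambda_\omega$ on this line, and suppose $z$ is not the midpoint. Then $K_\omega$ has a unique point $y_*$ farthest from $z$, and $\Lambda_\omega(y_*)\ne0$.

As $s\to\infty$, the polynomials $(-s)^{1-d}P(\,\cdot-s\omega)$ converge to $\Lambda_\omega$. So there are points $z_s\to z$ such that $x_s=z_s-s\omega$ is a regular zero of $P$. Euler's identity gives $x_s\cdot\nabla P(x_s)=-P_{d-1}(x_s)+O(s^{d-2})$. Hence, uniformly for $y\in K$,
$$(-s)^{1-d}\,\nabla P(x_s)\cdot(y-x_s)\longrightarrow\Lambda_\omega(y).\tag{8}$$

Any point $y_s\in K$ farthest from $x_s$ satisfies
$$2s\,\omega\cdot y_s+|y_s-z_s|^2\ge2s\,h_K(\omega)+|y_*-z_s|^2 .$$
This implies $\omega\cdot y_s\to h_K(\omega)$ and $|y_s-z_s|\ge|y_*-z_s|$. Thus $y_s\to y_*$. By (8), for large $s$ all farthest points from $x_s$ lie strictly on one side of the tangent hyperplane at $x_s$. This contradicts Lemma 5(1). ∎

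Now translate so that $K=-K$; then $a=0$. If $P_f$ is constant there is nothing to prove, so take $P=P_f$.

The restriction of $h_K$ to the regular part of $Z(P_d)$ is Lipschitz, so it is differentiable on almost every ray of this cone. Let $\omega$ be a unit vector on such a ray. For $y\in K_\omega$ we have $h_K(\xi)\ge y\cdot\xi$, with equality at $\xi=\omega$. So all points of $K_\omega$ have the same projection on the tangent space of $Z(P_d)$ at $\omega$.

Lemma 7 therefore applies to $K_\omega$ and to $K_{-\omega}=-K_\omega$. Since $\Lambda_{-\omega}=\pm\Lambda_\omega$, the affine function $\Lambda_\omega$ vanishes at a point and at its negative. Hence $P_{d-1}(\omega)=\Lambda_\omega(0)=0$.

By continuity and Lemma 1(2), $P_d$ divides $P_{d-1}$. So $P_{d-1}=0$, and Theorem B(1) and Lemma 1(1) finish the proof. ∎

## 7. Three dimensions: proof of Theorem C

We use the following published result of [AQ1], in the form stated in [Ag, §7].

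**Mirror theorem.** *Let $\Sigma\subset S[f]$ be a real-analytic hypersurface, let $x\in\Sigma$, and let $y\in\operatorname{supp}f$ be farthest from $x$. Then the reflection of $y$ in the tangent hyperplane at $x$ belongs to $\operatorname{supp}f$.*

Let $n=3$ and let $P$ be irreducible and stationary. The cases $d\le2$ follow from Theorem A, so assume $d\ge3$.

### Step 1: if $Z(P)$ contains infinitely many lines, it is a cone

Suppose $P$ is not homogeneous about any real point.

The complex lines on the projective closure of $\{P=0\}$ form an algebraic set of dimension one. Choose a component with infinitely many real points and normalize it. A connected component of the real locus of the normalization gives a closed real-analytic family of real projective lines $\ell_s$, $s\in S^1$. All but finitely many of them are affine lines.

Planes and quadrics are the only doubly ruled surfaces. So a generic point of the complex surface lies on exactly one line of the complex family.

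*The family is immersed at every finite real point.* Choose affine coordinates in which the point is the origin and the line is the $x_3$-axis. Locally the family is
$$X(s,t)=\big(\alpha(s)+t\beta(s),\,t\big),\qquad\alpha(0)=\beta(0)=0\in\mathbb R^2 .$$
Since the surface is not a cone, $\alpha\not\equiv0$. After a linear change we may assume $\alpha(s)=(s^m,0)+O(s^{m+1})$.

Fix generic $(x_1,x_3)\in\mathbb C^2$. By Rouché's theorem, for small $\epsilon>0$ the equation $\alpha_1(s)+\epsilon x_3\beta_1(s)=\epsilon x_1$ has $m$ distinct solutions of size $O(\epsilon^{1/m})$. By genericity they give $m$ distinct points $X(s,\epsilon x_3)$ of the surface. The second coordinates of these points are $o(\epsilon)$.

Let $P_k$ be the lowest part of $P$ at the origin. Then $\epsilon^{-k}P(\epsilon x)\to P_k(x)$, and Hurwitz's theorem shows that $x_2^m$ divides $P_k$. By Lemma 1(2), $m=1$. So $X$ is an immersion at the origin.

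*The lines are not all parallel.* Otherwise $P$ is independent of $x_3$ in suitable orthonormal coordinates. By (1), the heat evolution of $f$ vanishes on $Z(P)$. Take its Fourier transform in $x_3$. It follows that the planar heat evolution of $\int f(y',y_3)e^{i\kappa y_3}dy_3$ vanishes on the curve $P=0$. Hence so do the circular means of this function, which is nonzero for some real $\kappa$. The planar theorem [AQ1] then forces $d=1$, a contradiction.

*Every $\ell_s$ meets $K$.* At all but finitely many lines of the family, the local coordinates above have $\beta'(0)\ne0$. Immersion along the whole line then forces $\alpha'(0)$ and $\beta'(0)$ to be independent. So the tangent planes along the line run through all planes containing it, with one exception. By Lemma 5(1), they all meet $K$.

If the line missed the compact convex set $K$, an open set of planes through it would also miss $K$. So it meets $K$. By continuity every $\ell_s$ meets $K$, and in particular every $\ell_s$ is affine.

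*A closed geodesic.* After passing to a double cover if necessary, we have a proper immersion of $S^1\times\mathbb R$,
$$X(s,t)=c(s)+t\,e(s),\qquad|e(s)|=1,$$
with $e$ nonconstant. The induced metric is complete.

A noncontractible loop takes every value of $s$. If such a loop had bounded length and reached $|t|=T$, then $e$ would vary by only $O(1/T)$ over $S^1$. So noncontractible loops of bounded length stay in a compact set. A shortest one therefore exists, and it is a closed geodesic $\gamma$.

The function $R(\gamma(s))^2$ is periodic, while $R(\gamma(s))^2-s^2$ is convex by Lemma 5(2). This is impossible, so $P$ is homogeneous about some real point.

This step follows the plan of [Ag], which analyses the singularities of the ruling and then uses an extremal argument. Geodesic convexity removes the extra hypotheses needed there.

### Step 2: the vertex is $a$

Move the vertex to the origin, and suppose $a\ne0$. Put $e=a/|a|$. By Theorem A, $P(a)=0$. For $x'\in e^\perp$, expand $P(a+x')=\sum_{j\ge k}F_j(x')$ into homogeneous parts, with $F_k\neq0$ and $k\ge1$. By homogeneity,
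$$P(a+se+x')=\sum_{j\ge k}\Big(1+\frac s{|a|}\Big)^{d-j}F_j(x').\tag{9}$$

By Lemma 1(2), the binary form $F_k$ is a product of $k$ distinct real linear forms. Since $P$ is irreducible, $k<d$. The plane curve $P(a+x')=0$ has an ordinary $k$-fold point at $x'=0$. So near $a$, the cone $Z(P)$ is a union of $k$ analytic surfaces, tangent to the planes $F_k=0$.

Let $W$ be the group generated by the reflections in these planes. By the mirror theorem, $\Omega(a)$ is $W$-invariant.

The group $W$ is finite. Indeed, $F_k$ divides a nonzero harmonic polynomial, which is odd under each generator by Schwarz reflection. This polynomial vanishes on the mirror of every reflection in $W$. So $W\subset O(2)$ contains finitely many reflections, and is finite.

The only line through $a$ in $Z(P)$ is $\mathbb Re$, since otherwise the cone would contain a plane. By Lemma 5(3), every $\omega=se+\omega'\in\Omega(a)\setminus\{\pm e\}$ therefore has $F_k(\omega')\ne0$. Apply Proposition 4 to the $d-k$ nonzero zeros of $P(a+t\omega)$. By (9), we get
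$$\frac{(d-k)s}{|a|}+\frac{F_{k+1}(\omega')}{F_k(\omega')}<0.\tag{10}$$

Let $L$ be the average of $F_{k+1}/F_k$ over $W$. Let $\Pi$ be the product of linear forms defining all mirrors of $W$. Then $\Pi L$ is a polynomial that is odd under every reflection in $W$, so it is divisible by $\Pi$. Hence $L$ is a polynomial. Being homogeneous of degree one, it is a linear form.

Averaging (10) shows that the linear form $(d-k)s/|a|+L(\omega')$ is negative on $\Omega(a)\setminus\{\pm e\}$. It is also negative at $-e$. By (5), we must have $e\in\Omega(a)$.

Choose $v\perp e$ with $F_k(v)\ne0$. Put $z_\epsilon=a/2+\epsilon v$ and take $\omega_\epsilon\in\Omega(z_\epsilon)$. Lemma 6 gives $\omega_\epsilon=e+O(\epsilon)$, so the point $z_\epsilon-\frac{|a|}2\omega_\epsilon$ is $O(\epsilon)$. By Proposition 4, the zeros of $P(z_\epsilon+t\omega_\epsilon)$ have nonnegative real part. Together with (9) and homogeneity, this gives
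$$c\,\epsilon^k\le|P(z_\epsilon)|\le\Big|P\Big(z_\epsilon-\tfrac{|a|}2\omega_\epsilon\Big)\Big|\le C\epsilon^d$$
for small $\epsilon>0$, with $c>0$. This contradicts $k<d$. So the vertex is $a$.

### Step 3: the support hypotheses

Under either support hypothesis in Theorem C, the result of [AK, §3] quoted in §1 shows that $Z(P)$ is ruled for every irreducible factor $P$ of $P_f$. In particular it contains infinitely many lines. By Steps 1 and 2, every factor is homogeneous about the same point $a$. Lemma 1(1) gives the conjecture for $f$. ∎

## 8. What remains open

We have not proved the conjecture for arbitrary $f$ when $n\ge3$. By the results above, a counterexample would need an irreducible stationary polynomial of degree $d\ge3$ whose multiplicity at the circumcentre lies between $2$ and $d-1$. The convex hull of the support could not be centrally symmetric. In $\mathbb R^3$, the surface could contain only finitely many lines.
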